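\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbx}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp threshold for model-free variable selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azadkia and Chatterjee showed that their algorithm FOCI finds a sufficient set of predictors if every insufficient set can be improved, by a fixed amount $\delta$, through the addition of one variable. They asked whether the selected set is small, and how fast $\delta$ may decrease with the sample size $n$. We show that FOCI can select all $p$ predictors when only four are relevant. We then give a model-free algorithm, with running time linear in $p$, which for a continuous response returns a minimal sufficient set as soon as $\delta\ge(1+\eta)\log\log n/(12\log n)$. This is optimal, including the constant: with $1-\eta$ in place of $1+\eta$, no procedure can locate a certain relevant variable better than a random guess. If there are only $s\ge5$ relevant variables, the critical value of $\delta$ is of order $n^{-2/s}$ up to a factor $(\log n)^{2/s}$, with constants that do not depend on $s$. But even for fixed $s$, going far below the first threshold with a fast algorithm is at least as hard as learning juntas.
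\end{abstract}
\maketitle

\section{Introduction}

Deciding which of many predictors carry information about a response is a basic task of statistics. In linear models, the sample size needed for it is well understood \cite{wainwright}. Much less is known without a model. The nonparametric methods of \cite{lw, bl} allow at most about $\log n$ predictors. Comminges and Dalalyan \cite{cd} found tight conditions in far higher dimensions, but for white noise or a known design, and with a search over subsets. Knockoffs \cite{cfjl} need the law of the predictors.

Azadkia and Chatterjee \cite{ac} proposed a stepwise algorithm, FOCI, that needs neither a model nor the law of the predictors. Call a set of predictors \emph{sufficient} if, given these, the response is independent of the others. Suppose that the predictive power of each insufficient set can be raised by $\delta$ by adding one variable. For fixed $\delta$, and under mild regularity conditions, they proved that FOCI selects a sufficient set when $n\gg\log p$. Guarantees of this form are now available for several relatives of FOCI \cite{hds, af, cnb}, and the theory of the underlying coefficient has advanced considerably \cite{ach, ghl}.

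The set of all predictors is also sufficient, so such a guarantee is only half of what one wants. Two problems were left open in \cite[Section 6]{ac}. The first is to show that the selected set is small. The second is to let $\delta\to0$. It was suggested there that $\delta\gg1/\log n$ might be within reach, and that anything better would need new ideas. Both are parts of one question: when is model-free variable selection possible, and by what method? The impossibility theorems for testing conditional independence \cite{sp, sutherland} do not answer it, since they impose no uniform smoothness.

This paper answers the question. Our findings are as follows.
\begin{enumerate}
\item The set selected by FOCI need not be small. In a smooth example with four relevant predictors and any number of independent noise variables, FOCI selects everything with probability tending to one.
\item A stepwise algorithm based on matched pairs returns a \emph{minimal} sufficient set under the assumptions of \cite{ac}. It needs no information about the law, and it works for $\delta$ down to an explicit multiple of $\log\log n/\log n$.
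\item Below that multiple, every procedure fails, whatever its running time.
\item With $s\ge5$ relevant variables, the critical value of $\delta$ is essentially $n^{-2/s}$. Here $s$ may grow with $n$.
\item A fast algorithm cannot turn sparsity into this improvement, unless juntas can be learned quickly.
\end{enumerate}
As an application, we show that the algorithm recovers nonparametric pairwise graphical models on arbitrary graphs of bounded degree. The main new tool is a construction that cancels the effect of a relevant variable on the law of the sample, while keeping the variable relevant and every regression function Lipschitz.

The main theorems are stated in Section \ref{mainsec}, and the example for FOCI is in Section \ref{focisec}. The algorithm is defined in Section \ref{algsec} and its guarantee is given in Section \ref{conssec}. Sections \ref{lowersec} and \ref{compsec} contain the statistical and computational lower bounds. All proofs come after that.

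\section{The threshold}\label{mainsec}

Let $Y$ be a real random variable whose law $\mu$ is not a point mass, and let $\bbx=(X_1,\ldots,X_p)$ be a random vector. For $S\subseteq[p]:=\{1,\ldots,p\}$, let $\bbx_S:=(X_j)_{j\in S}$ and
\[
G_S(t):=\pp(Y\ge t|\bbx_S),\qquad Q(S):=\int\var(G_S(t))\,d\mu(t).
\]
Write $G:=G_\emptyset$ and $\sigma:=\int G(1-G)\,d\mu$. Then $0\le Q(S)\le\sigma$ and $0<\sigma\le1/4$. The ratio $Q(S)/\sigma$ is the coefficient $T(Y,\bbx_S)$ of \cite{ac}. For $S\subseteq S'$,
\begin{equation}\label{gain}
Q(S')-Q(S)=\int\ee(G_{S'}(t)-G_S(t))^2\,d\mu(t),
\end{equation}
and this vanishes if and only if $Y$ and $\bbx_{S'\setminus S}$ are conditionally independent given $\bbx_S$ \cite[Lemma 11.2]{ac}. Thus $S$ is sufficient if and only if $Q(S)=Q([p])$. A sufficient set with no sufficient proper subset is called a \emph{Markov boundary}.

We say that the law of $(Y,\bbx)$ \emph{has gap $\delta$} if each insufficient $S$ admits an index $j$ with $Q(S\cup\{j\})\ge Q(S)+\delta$. In that case,
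\begin{equation}\label{deficit}
Q(S)\le Q([p])-\delta\quad\text{for every insufficient }S.
\end{equation}
Let $\|\cdot\|$ be either the Euclidean norm, as in \cite{ac}, or the maximum norm. Unless we say otherwise, the results hold for both. The law is \emph{regular up to size $k$}, with constants $\Theta=(C_0,\beta,C_1,C_2)$, if the following hold whenever $|S|\le k$.
\begin{itemize}
\item[(B1)] For all $t$, $\bx$ and $\bx'$,
\[
|\pp(Y\ge t|\bbx_S=\bx)-\pp(Y\ge t|\bbx_S=\bx')|\le C_0(1+\|\bx\|^\beta+\|\bx'\|^\beta)\|\bx-\bx'\|.
\]
\item[(B2)] For all $t>0$, $\pp(\|\bbx_S\|\ge t)\le C_1e^{-C_2t}$.
\end{itemize}
Given $p$, $\mu$ and $\Theta$, let $\cp(\delta)$ be the set of laws with response law $\mu$ that have gap $\delta$ and are regular up to size $1/\delta+2$. These are the hypotheses of \cite[Theorem 6.1]{ac}.

The data are $n$ i.i.d.\ copies of $(Y,\bbx)$. A \emph{selection rule} is any function $\hat S$ of the data, possibly randomized, whose values are subsets of $[p]$. In the lower bounds it may depend on all parameters of the class. Define
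\[
\delta_n:=\frac{\sigma}{2}\cdot\frac{\log\log n}{\log n}.
\]

\begin{thm}\label{thresholdthm}
Fix $\mu$ and $\eta\in(0,1)$. Let $n\to\infty$, and suppose that $\log n\le p\le\exp(n/(\log n)^3)$.
\begin{enumerate}
\item[\textup{(i)}] For every $\Theta$, the stepwise algorithm of Section \ref{algsec} returns a Markov boundary with probability tending to one, uniformly over $\delta\ge(1+\eta)\delta_n$ and over $\cp(\delta)$.
\item[\textup{(ii)}] There is a $\Theta$, depending only on $\mu$ and $\eta$, such that for any selection rules and any $m=m_n\le p$,
\[
\inf_{\cp((1-\eta)\delta_n)}\pp(\hat S\textup{ is sufficient and }|\hat S|\le m)\le\frac mp+o(1).
\]
The infimum of the probability that $\hat S$ is a Markov boundary tends to zero.
\end{enumerate}
\end{thm}

Next, let $\cp_s(\delta)$ be the set of laws with response law $\mu$ that have gap $\delta$, are regular up to size $s+1$, and have a sufficient set of size at most $s$.

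\begin{thm}\label{sparsethm}
Fix $\mu$. Let $5\le s\le\min\{p,\,2\log n/\log\log n\}$, and suppose that $s\log(np)\le n^{1-4/s}$.
\begin{enumerate}
\item[\textup{(i)}] For every $\Theta$ there is a constant $C$, depending only on $\Theta$, such that if $\delta\ge Cn^{-2/s}$, then some selection rule returns a sufficient set of the smallest possible size with probability at least $1-n^{-2}$, under every law in $\cp_s(\delta)$.
\item[\textup{(ii)}] There are $\Theta$, $c>0$ and $n_0$, depending only on $\mu$, such that if $n\ge n_0$ and $\delta\le c(n\log n)^{-2/s}$, then for every selection rule and every $m$,
\[
\inf_{\cp_s(\delta)}\pp(\hat S\textup{ is sufficient and }|\hat S|\le m)\le\frac{m}{p-s+1}+\frac1{\sqrt n}.
\]
\end{enumerate}
\end{thm}

\noindent{\it Remarks.} (1) If $Y$ is continuous, then $\sigma=1/6$, which gives the constant $1/12$ in the abstract.

(2) The form of $\delta_n$ is easy to remember. A stepwise search may need $k=\sigma/\delta$ steps. In dimension $k$, the smallest visible gain is $n^{-2/k}$. The equation $n^{-2/k}=\delta$ gives $\delta\sim\delta_n$.

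(3) Keeping $m$ variables at random retains a given variable with probability $m/p$. Below the threshold, nothing does better. In particular, $\delta\gg1/\log n$ is not enough for consistent selection, unless one keeps almost all the variables.

(4) In the white noise model of \cite{cd}, which mimics a uniform design, the critical signal strength for fixed $s$ and $p$ is $n^{-4/(s+4)}$. The sample size is thus $\delta^{-1-s/4}$, against roughly $\delta^{-s/2}$ here. For large $s$, an unrestricted design nearly squares the amount of data required.

(5) The bounds in Theorem \ref{sparsethm} differ by a factor of order $(\log n)^{2/s}$. This is bounded when $s\ge\log\log n$. For fixed $s$ we determine only the power of $n$, and we make no claim of optimality for $s\le4$.

\section{FOCI can select every variable}\label{focisec}

Let $R_i$ be the number of $l$ with $Y_l\le Y_i$. Let $N_S(i)$ be the index of the Euclidean nearest neighbor of observation $i$ in the coordinates $S$. FOCI starts from $S=\emptyset$, adds the index $j$ that maximizes the sample coefficient $T_n(Y,X_j|\bbx_S)$, and repeats this until the maximum is not positive. For nonempty $S$, the coefficient is a ratio whose denominator is nonnegative and free of $j$, and whose numerator is
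\begin{equation}\label{focinum}
\sum_{i=1}^n\bigl(\min\{R_i,R_{N_{S\cup\{j\}}(i)}\}-\min\{R_i,R_{N_S(i)}\}\bigr).
\end{equation}

\begin{thm}\label{focithm}
Let $f$ be a smooth, positive, nonconstant density on $[0,1]$ that is constant near each endpoint, and let $0<a<(\max f)^{-4}$. Let $X_1,\ldots,X_p$ be independent, the first four with density $f$ and the rest uniform on $[0,1]$. Let $Y\in\{0,1\}$ satisfy
\[
\pp(Y=1|\bbx)=af(X_1)f(X_2)f(X_3)f(X_4).
\]
This law belongs to $\cp(\delta)$, with $\delta$ and $\Theta$ independent of $p$, and its only Markov boundary is $\{1,2,3,4\}$. Yet for each fixed $p\ge4$, the probability that FOCI selects all $p$ variables tends to one as $n\to\infty$.
\end{thm}

The reason is that nearest neighbors drift toward regions of high density. In this example the drift produces a positive bias, which grows with each added noise variable.

The example also satisfies the Markov gap condition of \cite{atb}. This asks that for each proper subset of the Markov boundary, some variable in the boundary gives a gain larger by $\delta/4$ than every variable outside it. So the exact recovery by FOCI asserted in \cite[Theorem 3.1]{atb} cannot hold as stated. The algorithm of the next section does achieve exact recovery under that condition.

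\section{Selection by matched pairs}\label{algsec}

Assume that $n$ is even, discarding an observation if necessary. Given $S$, pair the two observations that are closest in the coordinates $S$, remove them, and continue until all are paired. Ties are broken using the indices, which also covers $S=\emptyset$. Define
\[
V_n(S):=\frac1{n^2}\sum_{\text{pairs }\{i,i'\}}|R_i-R_{i'}|.
\]
This estimates $V(S):=\sigma-Q(S)$. Each observation is used exactly once. As a result, the first order bias behind Theorem \ref{focithm} is absent, and the fluctuations can be bounded independently of the dimension. For $l\ge1$, put
\[
\lambda_l:=n^{-2/\max\{l,4\}}+\sqrt{\frac{l\log(np)}n}.
\]
Let $\omega\ge1$. Unless we say otherwise, $\omega=\log\log n$.

The \emph{stepwise algorithm} has two phases. In the forward phase, $S_0:=\emptyset$, and $S_l$ minimizes $V_n$ among the sets obtained by adding one index to $S_{l-1}$. Step $l$ is accepted if
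\begin{equation}\label{accept}
V_n(S_{l-1})-V_n(S_l)>\omega\lambda_l.
\end{equation}
The phase ends at the first step that is not accepted, or when no index is left. The backward phase starts from the last accepted set. As long as the current set $S$ contains an index $j$ with $V_n(S\setminus\{j\})-V_n(S)\le\omega\lambda_{|S|}$, one such index is deleted. What remains is $\hat S$.

Since $0\le V_n\le1/2$, only $O(\log n)$ steps can be accepted. Computing each matching by sorting all distances, we get a total time of $O(pn^2(\log n)^2)$.

In the \emph{exhaustive algorithm}, $S_l$ minimizes $V_n$ among all sets of size $l$. The stopping rule is the same and there is no backward phase.

The statistic $V_n$ is a multivariate form of the sum of rank differences in \cite{chatterjee}. Dependence coefficients on general geometric graphs were developed in \cite{dgs, hds}, and matchings were used for two-sample testing in \cite{rosenbaum}. Growing and then shrinking a set is a standard way to search for a Markov boundary \cite{mt}.

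\section{Consistency of the algorithm}\label{conssec}

Suppose that the law has gap $\delta$, and let $\ve\in(0,1/2)$. Call a chain $\emptyset=S_0\subset S_1\subset\cdots\subset S_k$ \emph{$\ve$-greedy} if for each $l\ge1$, we have $|S_l|=l$ and
\[
Q(S_l)\ge\max_jQ(S_{l-1}\cup\{j\})-\ve\delta.
\]
The \emph{$\ve$-depth} of the law is the least $k$ for which every such chain ends in a sufficient set. Each step taken from an insufficient set gains at least $(1-\ve)\delta$, so
\begin{equation}\label{depth}
\text{the $\ve$-depth is at most }\Bigl\lceil\frac{\sigma}{(1-\ve)\delta}\Bigr\rceil.
\end{equation}
It is often much smaller. If $(Y,\bbx_{S^*})$ is independent of the other predictors, the depth is at most $|S^*|$. The same is true for $\ve<1/4$ if $S^*$ is a Markov boundary satisfying the Markov gap condition.

\begin{thm}\label{upperthm}
There is a constant $\omega_0$, depending only on $\Theta$, with the following property. Let $\omega\ge\omega_0$, $\ve\in(0,1/2)$ and $k\ge1$. Suppose that the law has gap $\delta$ and is regular up to size $k+1$, and that $\omega\lambda_k\le\ve\delta$. Then the following hold with probability at least $1-(np)^{-2}$.
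\begin{enumerate}
\item[\textup{(i)}] If the $\ve$-depth is at most $k$, the stepwise algorithm returns a Markov boundary.
\item[\textup{(ii)}] If some sufficient set has size at most $k$, the exhaustive algorithm returns a sufficient set of the smallest possible size.
\end{enumerate}
\end{thm}

Graphical models were mentioned in \cite{ac} as a possible application. For pairwise models, the gap does not have to be assumed. This was discovered by Bresler \cite{bresler} for Ising models and extended to finite alphabets in \cite{hkm}. We adapt their idea to get the following result.

\begin{cor}\label{graphcor}
Fix $\Delta$, $H$ and $\kappa>0$. Let $\bbx$ have a density on $[0,1]^p$ proportional to
\[
\exp\Bigl(\sum_i\psi_i(x_i)+\sum_{\{i,j\}\in E}\psi_{ij}(x_i,x_j)\Bigr),
\]
where the graph $E$ has maximum degree at most $\Delta$. Suppose that all the functions $\psi$ are $H$-Lipschitz, and that each $\psi_{ij}$ is at $L^2$ distance at least $\kappa$ from the functions of the form $g(x_i)+h(x_j)$. Run the stepwise algorithm with each coordinate in turn as the response. If $\log p=o(n/(\log\log n)^2)$, then with probability tending to one, the outputs are exactly the neighborhoods in $E$.
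\end{cor}

\section{The lower bound}\label{lowersec}

Both lower bounds of Section \ref{mainsec} come from the following theorem. It also shows that the role of the depth in Theorem \ref{upperthm} is unavoidable.

\begin{thm}\label{lowerthm}
Fix $\mu$ and $\gamma\in(0,1)$. There are positive constants $c$, $C$ and $n_0$, depending only on $\mu$ and $\gamma$, with the following property. Suppose that $n\ge n_0$, $4\le s\le p$, and
\[
\delta\le c(n\log n)^{-2/s},\qquad s\delta\le(1-\gamma)\sigma.
\]
Then for every selection rule and every $m$, there is a law of $(Y,\bbx)$ such that
\begin{enumerate}
\item[\textup{(i)}] $Y$ has law $\mu$, the law has gap $\delta$, there is a unique Markov boundary, and both its size and the $\ve$-depth equal $s$, for all $\ve<1/2$;
\item[\textup{(ii)}] for every $S$, \textup{(B1)} holds with $C_0=1$ and $\beta=0$, and $\|\bbx_S\|\le C\sqrt{1+|S|/s}$;
\item[\textup{(iii)}] $\pp(\hat S\textup{ is sufficient and }|\hat S|\le m)\le m/(p-s+1)+n^{-1/2}$.
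\end{enumerate}
\end{thm}

Here is the idea. We place about $n\log n$ small balls in $\rr^s$. In some of them, the design is diffuse and the response depends on a bit that is recorded only by $X_j$. In the others, the design consists of a few atoms. There the bit is a function of the position, so it carries no extra information, but it can still be correlated with the response. We choose the atoms and their masses at random, so that these spurious correlations cancel the real ones at every order that the sample can see.

The use of fine structure in a conditioning variable to imitate dependence is due to Shah and Peters \cite{sp}; see also \cite{nbw}. Their constructions do not preserve a Lipschitz bound. Moment matching for Poisson mixtures, and the resulting factor $\log n$, come from the literature on discrete distributions \cite{vv, wy}, and moment matching was applied to discrete conditional independence in \cite{cdks}.

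\section{The computational cost of sparsity}\label{compsec}

The rule in Theorem \ref{sparsethm} is the exhaustive algorithm, which examines about $p^{s+1}$ sets. One may hope that a fast algorithm can also handle polynomially small $\delta$ when $s$ is fixed. We show that this would solve a well-known problem in learning theory.

Let $\zeta$ be uniform on $\{-1,1\}^q$. Let $f$ be a $\{-1,1\}$-valued function with $\ee f(\zeta)=0$, whose set $J$ of relevant coordinates has size at most $s$. The \emph{junta problem} is to find $J$ from i.i.d.\ copies of $(f(\zeta),\zeta)$ \cite{mos}. (The condition on the mean can always be arranged by multiplying $f$ by one more coordinate.) The best running time that we know of is about $q^{0.6s}$ \cite{valiant}.

Put $f_T:=\ee(f(\zeta)|\zeta_T)$. Say that $f\in\mathcal J(s,v)$ if for each $T\not\supseteq J$, either $\ee(f-f_T)^2\ge v$, or $f_{T\cup\{j\}}\ne f_T$ for some $j$. Every $f$ as above is in $\mathcal J(s,2^{1-s})$, because flipping a relevant coordinate changes $f$ with probability at least $2^{1-s}$. The standard hard candidate \cite{bfkl}, a parity times a majority on disjoint coordinates, is in $\mathcal J(s,1)$. Indeed, $f_T=0$ if $T$ misses a coordinate of the parity, and otherwise any missing coordinate of the majority changes $f_T$.

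\begin{thm}\label{compthm}
Use the maximum norm, and let $\mu$ be the law of a fair sign. Fix $s$, $v\in(0,1]$ and $\eta\in(0,1)$, and let $\delta:=(1-\eta)v\delta_n/2$. There is a randomized map, computable in time polynomial in $n$ and linear in $q$, that appends $O(\log n)$ predictors to each of $n$ examples and has the following property. For every $f\in\mathcal J(s,v)$, the law of its output is within $o(1)$ in total variation of a mixture of laws of i.i.d.\ samples. Each law in the mixture has gap $\delta$, is regular up to every size with absolute constants, and has $J$ as its only Markov boundary. The $o(1)$ is uniform in $q$ and $f$ as $n\to\infty$.
\end{thm}

Take $n=q$. If an algorithm found the Markov boundary of all such laws in time $C_s(np)^{a}$, with $a$ independent of $s$, it would solve the junta problem for $\mathcal J(s,v)$ with an exponent independent of $s$. Suppose that this is impossible for parity times majority. Then for fast algorithms, bounded sparsity lowers the threshold $\delta_n$ by a factor of at most two. The required sample size is then polynomial in $1/\delta$ for exhaustive search and more than exponential in $1/\delta$ for fast algorithms. This consequence is conditional, but the theorem itself is not.

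\section{Proofs of Theorems \ref{thresholdthm} and \ref{sparsethm} using Theorems \ref{upperthm} and \ref{lowerthm}}

For part (i) of Theorem \ref{thresholdthm}, fix $\ve\in(0,1/2)$ with $(1-\ve)(1+\eta)>1$, and let $k$ be the bound in \eqref{depth}. Then $k+1\le1/\delta+2$, and
\[
k\le\frac{2\log n}{(1-\ve)(1+\eta)\log\log n}+1.
\]
Both terms of $\lambda_k$ are therefore $o(1/\log n)$, so $\omega\lambda_k=o(\delta_n)$. Since $\omega\ge\omega_0$ eventually, Theorem \ref{upperthm} applies.

For part (ii), take $\gamma=\eta/2$, $\delta=(1-\eta)\delta_n$ and $s=\lfloor(1-\gamma)\sigma/\delta\rfloor$. Then $s=o(p)$ and
\[
(n\log n)^{-2/s}=(\log n)^{-(1-\eta)/(1-\gamma)+o(1)}\gg\delta.
\]
So Theorem \ref{lowerthm} applies for large $n$. Since $1/\delta+2=O(s)$, the law that it provides belongs to $\cp(\delta)$ for a fixed $\Theta$. This gives the first claim, and the choice $m=s$ gives the second.

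In Theorem \ref{sparsethm} we have $\lambda_s\le2n^{-2/s}$. Part (i) follows from Theorem \ref{upperthm} with $k=s$, $\ve=1/4$, $\omega=\omega_0$ and $C=8\omega_0$. In part (ii), $n^{-2/s}\le1/\log n$, so $s\delta\le2c/\log\log n\le\sigma/2$ for large $n$. Now apply Theorem \ref{lowerthm} with $\gamma=1/2$.

\section{Proof of Theorem \ref{upperthm}}

In this section, $C$ denotes any constant that depends only on $\Theta$. In particular, it does not depend on the dimension.

\begin{lmm}\label{devlmm}
Suppose that $|S|\le l$ and that $S$ satisfies \textup{(B1)} and \textup{(B2)}. Let $d:=\max\{l,4\}$. For each $x>0$, with probability at least $1-7e^{-x}$,
\[
|V_n(S)-V(S)|\le C\bigl(n^{-2/d}+\sqrt{x/n}\bigr).
\]
\end{lmm}

\begin{proof}
Let $\bx_i$ be the vector of $S$-coordinates of observation $i$, let $i'$ be its partner, and let $g_i(t):=\pp(Y\ge t|\bbx_S=\bx_i)$. Let $F$ be the distribution function of $Y$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart}, outside an event of probability $2e^{-x}$, $V_n(S)$ is within $C\sqrt{x/n}$ of
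\[
V_n':=\frac1n\sum_{\text{pairs}}|F(Y_i)-F(Y_{i'})|=\frac1n\sum_{\text{pairs}}\int|1_{\{Y_i\ge t\}}-1_{\{Y_{i'}\ge t\}}|\,d\mu(t).
\]
Given $\bx_1,\ldots,\bx_n$, the summands are independent and lie in $[0,1]$. Since
\[
g(1-g')+g'(1-g)=g(1-g)+g'(1-g')+(g-g')^2,
\]
the conditional mean of $V_n'$ is
\[
\frac1n\sum_{i=1}^n\int g_i(1-g_i)\,d\mu+\frac1{2n}\sum_{i=1}^nb_i,\qquad b_i:=\int(g_i-g_{i'})^2\,d\mu.
\]
The first term is an average of i.i.d.\ variables in $[0,1]$ with mean $V(S)$. After two applications of Hoeffding's inequality, it remains to bound the average of the $b_i$ outside an event of probability $e^{-x}$. We may assume that $S\ne\emptyset$.

Put $r_i:=\min\{\|\bx_i-\bx_{i'}\|,1\}$, $w_i:=1+\|\bx_i\|$ and $u_i:=r_i/w_i^2$. The matching always takes the closest available pair, so $\|\bx_i-\bx_j\|\ge\min\{r_i,r_j\}$ for all $i\ne j$. Comparing volumes, we see that for $r\le1\le R$, at most $(3R/r)^d$ indices have $w_i\le R$ and $r_i>r$. If $2^a\le w_i<2^{a+1}$ and $u_i>u$, then $1\ge r_i>4^au$. With $h:=6n^{-1/d}$, this gives
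\[
\frac1n|\{i:u_i>u\}|\le\frac1n\sum_{a\ge0}\Bigl(\frac6{2^au}\Bigr)^d\le2\Bigl(\frac hu\Bigr)^d.
\]
As $d\ge4$, we get the deterministic bound
\[
\frac1n\sum_{i=1}^nu_i^3\le h^3+\int_h^\infty6u^2(h/u)^4\,du=7h^3.
\]
By (B1), $b_i\le C\min\{1,w_i^{2\beta+4}u_i^2\}$. The inequality $zy^2\le z^3+y^3$, with $z=w_i^{2\beta+4}$ and $y=u_i/h$, yields
\[
b_i\le C\min\{1,h^2w_i^{6\beta+12}\}+Cu_i^3/h.
\]
The second terms have average at most $Ch^2$. The first terms are i.i.d.\ and bounded by $C$, and their mean is at most $Ch^2$ by (B2). One more use of Hoeffding's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
There are at most $2p^l$ sets of size at most $l$. Apply Lemma \ref{devlmm} to each of them with $x=10l\log(np)$. If $\omega_0$ is large enough, then with probability at least $1-(np)^{-2}$,
\[
|V_n(S)-V(S)|\le\omega\lambda_l/2\quad\text{whenever }1\le l\le k+1\text{ and }|S|\le l.
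\]
Suppose that this has happened. Since $\lambda_l$ increases with $l$ and $\omega\lambda_k\le\ve\delta<\delta/2$, the following hold for sets $S$ and $S'$ of size at most $l$.
\begin{enumerate}
\item[(a)] If $l\le k+1$ and $S$ is sufficient, then $V_n(S)-V_n(S')\le\omega\lambda_l$.
\item[(b)] If $l\le k$ and $Q(S')\ge Q(S)+\delta$, then $V_n(S)-V_n(S')>\omega\lambda_l$.
\item[(c)] If $l\le k$ and $V_n(S')\le V_n(S)$, then $Q(S')\ge Q(S)-\ve\delta$.
\end{enumerate}
In both algorithms, (b) shows that a step $l\le k$ satisfies \eqref{accept} if $S_{l-1}$ is insufficient, and (a) shows that a step $l\le k+1$ is rejected if $S_{l-1}$ is sufficient.

For the stepwise algorithm, (c) shows that the chain is $\ve$-greedy during its first $k$ steps. So the forward phase ends at a sufficient set of size at most $k$. By (a), (b) and \eqref{deficit}, an index can be deleted from such a set if and only if the remaining set is sufficient. Supersets of sufficient sets are sufficient, so the output is a Markov boundary.

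For the exhaustive algorithm, let $s\le k$ be the smallest size of a sufficient set. The first $s$ steps are accepted. The set $S_s$ is sufficient by (c) and \eqref{deficit}, and so the algorithm stops there.
\end{proof}

\section{Preparation for the proof of Theorem \ref{lowerthm}}

All constants in this section are absolute. For a signed measure $\nu$, we write $\|\nu\|$ for the total mass of $|\nu|$. The first lemma says that a signed mixture of Poisson laws can produce exactly one point, at a bounded cost in the expected number of points.

\begin{lmm}\label{nulmm}
There is a constant $C_3\ge1$ such that for all large integers $D$, there is a finitely supported signed measure $\nu$ on $[0,D]$ with
\[
\int d\nu=1,\qquad\|\nu\|\le C_3D,\qquad\int x\,d|\nu|(x)\le C_3,
\]
and
\begin{equation}\label{onepoint}
\sum_{l\ge0}\biggl|\int\frac{e^{-x}x^l}{l!}\,d\nu(x)-1_{\{l=1\}}\biggr|\le e^{-D}.
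\end{equation}
\end{lmm}

\begin{proof}
Let $y$ range over the $D+1$ nodes $2$ and $1^2,2^2,\ldots,D^2$. Let $v_y:=\prod_{y'\ne y}y'/(y'-y)$ be the Lagrange weights for evaluation at zero, so that $\sum_yv_yy^l=1_{\{l=0\}}$ for $0\le l\le D$. We have
\[
|v_{i^2}|=\frac2{|i^2-2|}\cdot\frac{2\,(D!)^2}{(D-i)!\,(D+i)!}\le\frac4{|i^2-2|},\qquad|v_2|\le\prod_{i\ge1}\frac{i^2}{|i^2-2|}<\infty.
\]
Thus $\sum_y|v_y|$ is bounded uniformly in $D$. Let $x_y:=y/(20D)$, let $[x]$ denote the unit mass at $x$, and put
\[
\nu:=[0]+\sum_y\frac{v_y}{x_y}([x_y]-[0]).
\]
The first three claims are immediate. Moreover, $\int x\,d\nu=1$, and $\int x^l\,d\nu=0$ for $2\le l\le D$. Therefore
\[
\int e^{x(z-1)}\,d\nu(x)-z=\sum_{l>D}\frac{(z-1)^l}{l!}\int x^l\,d\nu(x).
\]
The left side of \eqref{onepoint} is the sum of the absolute values of the coefficients of this power series in $z$. Since $x_y\le D/20$, it is at most
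\[
\|\nu\|\sum_{l>D}\frac{(D/10)^l}{l!}\le C_3D\sum_{l>D}(e/10)^l,
\]
which is less than $e^{-D}$ for large $D$.
\end{proof}

Nearby atoms must have nearly equal regression values. The next lemma bounds the price of this constraint, uniformly in the dimension. Fix $h>0$. For distinct points $u_1,\ldots,u_r\in\rr^s$, let
\[
\rho_i:=\min\Bigl\{1,\ \min_{l\ne i}\frac{\|u_i-u_l\|}h\Bigr\},
\]
with $\rho_1:=1$ if $r=1$.

\begin{lmm}\label{rholmm}
If $s\ge4$ and $u_1,\ldots,u_r$ are i.i.d.\ uniform in a ball of radius $h$, then $\ee\prod_i\rho_i^{-1}\le r!$.
\end{lmm}

\begin{proof}
Define $\rho_i^-$ and $\rho_i^+$ like $\rho_i$, using only $l<i$ and only $l>i$, respectively. Then $\rho_i\ge\rho_i^-\rho_i^+$. By the Cauchy--Schwarz inequality and symmetry,
\[
\ee\prod_i\rho_i^{-1}\le\ee\prod_i(\rho_i^-)^{-2}.
\]
Given $u_1,\ldots,u_{i-1}$, the probability that $\rho_i^-\le x$ is at most $(i-1)x^s\le(i-1)x^4$ for $x<1$. So the conditional mean of $(\rho_i^-)^{-2}$ is at most $1+(i-1)\int_1^\infty y^{-2}\,dy=i$. Now integrate out $u_r,u_{r-1},\ldots,u_1$ in this order.
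\end{proof}

We can now construct the hidden dependence. Let $s\ge4$ and $h\in(0,1]$, and let $\mathcal I$ be a finite set. Consider a random triple $(U,Z,\xi)\in\rr^s\times\{0,1\}^{\mathcal I}\times\{-1,1\}$ and a ball of radius $h$. Call the ball \emph{$j$-diffuse} if, given that $U$ lies in it, $U$ and $Z$ are independent and uniform, and
\[
\ee(\xi|U,Z)=h(2Z_j-1).
\]
Call the ball \emph{atomic} if, within it, $U$ takes finitely many values (possibly none), $Z$ is a function of $U$, and $u\mapsto\ee(\xi|U=u)$ is $2$-Lipschitz and bounded in absolute value by $h$.

\begin{prop}\label{hideprop}
There are positive constants $c_*$ and $C_*$ such that for all large $n$, there is an integer $K\le C_*n\log n$ with the following property. Take any $K$ disjoint balls of radius $h$. Then there is a law $\qq$, and for each $j\in\mathcal I$ a random law $P_j$ of $(U,Z,\xi)$, such that
\begin{enumerate}
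\item[\textup{(i)}] under $P_j$, $U$ lies in the union of the balls, each ball is $j$-diffuse or atomic, and the diffuse balls have total probability at least $c_*$;
\item[\textup{(ii)}] the total variation distance between $\ee(P_j^{\otimes n})$ and $\qq$ is at most $n^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D:=\lceil3\log n\rceil$, take $\nu$ from Lemma \ref{nulmm}, and put
\[
\tau:=\frac1{4C_3D},\qquad K:=\lceil8n/\tau\rceil.
\]
For a finite measure $\Lambda$, let $\poi(\Lambda)$ be the law of the Poisson process with intensity $\Lambda$. We first work in one ball. Let $\Gamma_j$ be the $j$-diffuse law on it.

\smallskip
\noindent{\it Step 1: writing the diffuse law in terms of atoms.} For each $r\ge1$, let $m_r$ be the measure on lists $(u_i,z_i,\alpha_i)_{i\le r}$ that has density $\prod_i\rho_i^{-1}$ with respect to the product of the uniform laws for the $u_i$ and $z_i$ and counting measure for the signs $\alpha_i\in\{-1,1\}$. By Lemma \ref{rholmm},
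\begin{equation}\label{mr}
\|m_r\|\le2^rr!.
\end{equation}
Given a list, let $e_i$ be the law under which $U=u_i$, $Z=z_i$, and $\xi$ has mean $\alpha_ih\rho_i$. Since $h\rho_i+h\rho_l\le2\|u_i-u_l\|$ for $i\ne l$, any mixture of $e_1,\ldots,e_r$ makes the ball atomic. Let $z_{ij}$ be coordinate $j$ of $z_i$, and define
\[
w_{r,j}:=\prod_{i=1}^r\frac{\rho_i+\alpha_i(2z_{ij}-1)}2,\qquad\text{so that }|w_{r,j}|\le1.
\]
The two numbers $(\rho_i+\alpha_i(2z_{ij}-1))/(2\rho_i)$, for $\alpha_i=\pm1$, add up to one. Used as weights, they average $\alpha_ih\rho_i$ to $h(2z_{ij}-1)$. The law of a sign is an affine function of its mean, and hence
\begin{equation}\label{represent}
\Gamma_j^{\otimes r}=\int e_1\otimes\cdots\otimes e_r\;w_{r,j}\,dm_r.
\end{equation}
The important point is that $m_r$ does not depend on $j$.

\smallskip
\noindent{\it Step 2: random masses.} Map a list, together with masses $x_1,\ldots,x_r\ge0$, to the intensity $\Lambda=\sum_ix_ie_i$. Let $\Xi_j$ and $\cm$ be the images under this map of
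\[
\sum_{r\ge1}e^{-\tau}\frac{\tau^r}{r!}(w_{r,j}m_r)\otimes\nu^{\otimes r}\qquad\text{and}\qquad\sum_{r\ge1}\frac{\tau^r}{r!}\,m_r\otimes|\nu|^{\otimes r},
\]
respectively. Then $|\Xi_j|\le\cm$ for every $j$. By \eqref{represent}, $\int w_{r,j}\,dm_r=1$, so $\int d\Xi_j=1-e^{-\tau}$. By \eqref{mr} and Lemma \ref{nulmm}, the $r$th term of $\cm$ has mass at most $(2\tau C_3D)^r=2^{-r}$. Thus $\|\cm\|\le1$, and
\begin{equation}\label{massbounds}
\begin{split}
\int\|\Lambda\|\,d\cm&\le\sum_{r\ge1}(2\tau)^r\,rC_3(C_3D)^{r-1}=8C_3\tau,\\
\int\|\Lambda\|^2\,d\cm&\le\sum_{r\ge1}2^{-r}(rD)^2=6D^2.
\end{split}
\end{equation}

A Poisson process with intensity $\sum_ix_ie_i$ consists of independent Poisson$(x_i)$ numbers of draws from the $e_i$. Integrate its law against $\nu^{\otimes r}$. By \eqref{onepoint}, the result differs in norm by at most $(1+e^{-D})^r-1\le2^re^{-D}$ from the law of the configuration with exactly one draw from each $e_i$. Using \eqref{represent} and \eqref{mr}, we obtain
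\begin{equation}\label{cancel}
\Bigl\|\poi(\tau\Gamma_j)-e^{-\tau}\poi(0)-\int\poi(\Lambda)\,d\Xi_j\Bigr\|\le e^{-D}\sum_{r\ge1}(4\tau)^r\le e^{-D}.
\end{equation}

\smallskip
\noindent{\it Step 3: cancellation.} Let $[\Lambda]$ be the unit mass at the intensity $\Lambda$, and put
\[
\Pi_j:=\frac{[\tau\Gamma_j]+\cm-\Xi_j}{e^{-\tau}+\|\cm\|},\qquad\Pi:=\frac{e^{-\tau}[0]+\cm}{e^{-\tau}+\|\cm\|}.
\]
Since $0\le\cm-\Xi_j\le2\cm$ and $\int d\Xi_j=1-e^{-\tau}$, both are probability measures, and the denominator lies in $[1,2]$. By \eqref{cancel}, the mixtures of $\poi(\Lambda)$ under $\Pi_j$ and under $\Pi$ differ in norm by at most $e^{-D}$.

\smallskip
\noindent{\it Step 4: all the balls.} Draw an intensity from $\Pi_j$ independently in each of the $K$ balls, and let $\Lambda_j$ be their sum. Each ball is diffuse with probability at least $1/2$, and is atomic otherwise. By \eqref{massbounds} and Chebyshev's inequality, there is a constant $C_4$ such that with probability $1-O(D^3/n)$, at least $K/4$ balls are diffuse and $\|\Lambda_j\|\le C_4K\tau$. Let $P_j$ be $\Lambda_j/\|\Lambda_j\|$, conditioned on this event. Then (i) holds with $c_*=1/(4C_4)$.

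Now generate a Poisson process with intensity $\Lambda_j$, and draw $n$ of its points at random without replacement. Return a fixed value if there are fewer than $n$ points. Given $\Lambda_j$, and given that there are enough points, the result is an i.i.d.\ sample from $\Lambda_j/\|\Lambda_j\|$. On the event above, $\|\Lambda_j\|\ge K\tau/4\ge2n$, so there are enough points with probability $1-O(1/n)$. Hence the law of the result is within $O(D^3/n)$ of $\ee(P_j^{\otimes n})$.

Let $\qq$ be the law of the result when $\Pi$ is used in place of $\Pi_j$. It does not depend on $j$. By Step 3, this replacement changes the law by at most $Ke^{-D}=O(1/n)$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{lowerthm}}

\subsection*{The balls}
Put $A:=2/(\gamma\sigma^2c_*)$ and $h:=\sqrt{A\delta}$. We take $c\le1/A$, so that $h\le1$. Let $b:=\sqrt{A/s}$ for the Euclidean norm and $b:=\sqrt A$ for the maximum norm. Since $s\delta\le1/4$, we have $h\le b/2$.

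The Euclidean unit ball in $\rr^s$ has volume at most $(2\pi e/s)^{s/2}\le(5/\sqrt s)^s$. So for either norm, a maximal $3h$-separated subset of $[b,2b]^s$ has at least
\[
(225\delta)^{-s/2}\ge(225c)^{-s/2}\,n\log n
\]
points. This is at least $C_*n\log n$ if $c$ is small enough. Center $K$ balls of radius $h$ at such points. They are at distance at least $h$ from one another and lie in $[b/2,5b/2]^s$. Apply Proposition \ref{hideprop} with $\mathcal I=\{s,\ldots,p\}$.

\subsection*{The law}
Fix $j\in\mathcal I$ and a realization of $P_j$. Let $L:=\lceil1/(2\gamma\sigma)\rceil$. Let $I$ equal $0$ with probability $\gamma/2$, and otherwise be uniform on $[s-1]$.
\begin{itemize}
\item If $I\ge1$, let $\Upsilon$ be uniform on $(0,1)$, put $X_I:=6\sqrt A+\lceil L\Upsilon\rceil$, and set all other predictors to zero.
\item If $I=0$, draw $(U,Z,\xi)$ from $P_j$, and independent fair signs $B_1,\ldots,B_s$. Put
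\[
X_i:=B_iU_i\quad(i<s),\qquad X_l:=B_s(U_s+3bZ_l)\quad(l\ge s).
\]
Let $\Upsilon$ be uniform on $(1/2,1)$ if $\xi B_1\cdots B_s=1$, and on $(0,1/2)$ otherwise.
\end{itemize}
In both cases $\Upsilon$ is uniform on $(0,1)$. Let $Y$ be the $\Upsilon$-quantile of $\mu$. Then $Y$ has law $\mu$, and $\{Y\ge t\}=\{\Upsilon>1-G(t)\}$ almost surely. When $I=0$, all predictors are at most $6b$ in absolute value. This gives the bound on $\|\bbx_S\|$ in (ii). It also shows that for $i<s$, the event $\{I=i\}$ can be read from $X_i$.

\subsection*{The regression functions}
Call $S$ \emph{complete} if it contains $[s-1]$ and $T:=S\cap\mathcal I$ is nonempty. On the event $\{I\in S\}$, we have $G_S(t)=\pp(Y\ge t\,|\,\lceil L\Upsilon\rceil)$. If $S$ is not complete, then $G_S=G$ off this event, because when $I=0$ one of the signs $B_i$ is unobserved. If $S$ is complete and $I=0$, then $\bbx_S$ carries the same information as $(B,U,Z_T)$, and
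\begin{equation}\label{gs}
G_S(t)=G(t)+g(t)B_1\cdots B_s\,\theta_T,
\end{equation}
where $g:=\min\{G,1-G\}\le1/2$ and $\theta_T:=\ee(\xi|U,Z_T)$. In the atomic balls, $\theta_T=\ee(\xi|U)$. In the diffuse balls, $\theta_T=h(2Z_j-1)1_{\{j\in T\}}$.

We claim that $G_S(t)$ is a $1$-Lipschitz function of $\bbx_S$. Take two distinct possible values of $\bbx_S$. If either has $I\in S$, their distance is at least one. Otherwise there is nothing to prove, unless $S$ is complete and both have $I=0$. If they then differ in $B$ or in $Z_T$, their distance is at least $b$, whereas the values of \eqref{gs} differ by at most $h$. If they agree in $B$ and $Z_T$, their distance is at least $\|u-u'\|$, where $u$ and $u'$ are the values of $U$. In this case the values of $\theta_T$ differ by at most $2\|u-u'\|$. Within one ball this holds by construction, and for different balls it holds because $\|u-u'\|\ge h$ and $|\theta_T|\le h$. The claim follows. A $1$-Lipschitz function with values in $[0,1]$ extends to all of $\rr^S$, so (ii) is proved.

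\subsection*{The gap}
Let $\sigma_L:=\int\var(\pp(Y\ge t\,|\,\lceil L\Upsilon\rceil))\,d\mu(t)$. For each $t$, the event $\{Y\ge t\}$ is decided by all but at most one of the $L$ values of $\lceil L\Upsilon\rceil$. Hence $\sigma_L\ge\sigma-1/(4L)\ge(1-\gamma/2)\sigma$. From the description of $G_S$,
\[
Q(S)=\frac{(1-\gamma/2)\sigma_L}{s-1}\,|S\cap[s-1]|+1_{\{S\text{ complete}\}}\,\frac\gamma2\,\ee(\theta_T^2)\int g^2\,d\mu.
\]
Adding a missing index of $[s-1]$ increases $Q$ by at least $(1-\gamma)\sigma/s\ge\delta$. Next, $\int g^2\,d\mu\ge\sigma^2$, since $g\ge G(1-G)$. So if $S\supseteq[s-1]$ and $j\notin S$, adding $j$ increases $Q$ by at least $\gamma c_*h^2\sigma^2/2=\delta$. Finally, $Q$ is constant on the supersets of $[s-1]\cup\{j\}$.

Thus the law has gap $\delta$, and the sufficient sets are exactly the supersets of $[s-1]\cup\{j\}$. The formula also shows that an $\ve$-greedy chain first takes all of $[s-1]$ and then takes $j$. This proves (i).

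\subsection*{Conclusion}
The recipe that produces $(Y,\bbx)$ from $(U,Z,\xi)$ does not involve $j$. Let $\qq'$ be the law obtained by applying it to each of the $n$ triples drawn from $\qq$. A sufficient set must contain $j$. By Proposition \ref{hideprop}, the probability in (iii), averaged over $P_j$ and over $j\in\mathcal I$, is at most
\[
\frac1{|\mathcal I|}\sum_{j\in\mathcal I}\qq'(j\in\hat S,\ |\hat S|\le m)+\frac1{\sqrt n}\le\frac m{p-s+1}+\frac1{\sqrt n}.
\]
Some $j$ and some realization of $P_j$ therefore satisfy (iii).

\section{Proof of Theorem \ref{compthm}}

Here $Y=f(\zeta)$, $\sigma=1/8$, and $Q(S)=\ee[\ee(Y|\bbx_S)^2]/8$. Put $\gamma:=\eta/2$ and
\[
k:=\Bigl\lfloor\frac{(1-\gamma)v}{8\delta}\Bigr\rfloor,\qquad h:=\sqrt{A\delta},\qquad\cg:=(h\mathbb Z\cap[1,2])^k,
\]
where $A:=128\cdot16^s/\gamma$. Then $h\to0$ and $\log|\cg|\sim2\frac{1-\gamma}{1-\eta}\log n$, so $n^2/|\cg|\to0$.

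The map appends a vector $W\in\rr^k$ to each example, independently. With probability $1-\gamma$, it picks $I$ uniformly from $[k]$, sets $W_I:=3Y$, and sets the other coordinates to zero. With probability $\gamma$, it sets $I:=0$ and draws $W$ uniformly from $\cg\cup(-\cg)$.

Let $\phi(w,x)$, for $w\in\cg$ and $x\in\{-1,1\}^J$, be independent fair signs, and put $\phi(-w,x):=-\phi(w,x)$. Define a law $P_\phi$ of $(Y,\zeta,W)$ in the same way as above, except that when $I=0$, we take $W=w$ with probability $(1+h\phi(w,\zeta_J))/(2|\cg|)$. The unordered pair $\{W,-W\}$ is then still uniform and independent of $\zeta$. If no two observations have the same pair, averaging over $\phi$ gives exactly the output of the map. So the two sample laws are within $n^2/|\cg|$ of each other. It remains to check that $P_\phi$ has the stated properties with probability $1-o(1)$.

Let $S$ consist of the coordinates $S_1$ of $W$ and the coordinates $T$ of $\zeta$. On $\{I\in S_1\}$, we have $\ee(Y|\bbx_S)=Y$. Off this event, the conditional law of $\zeta$ given $W_{S_1}$ has density $1+O(h)$ with respect to the uniform law, and so
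\begin{equation}\label{nearft}
\ee(Y|\bbx_S)=f_T+O(h),
\end{equation}
with an absolute implied constant. Two distinct values of $\bbx_S$ are at distance at least $h$. They are at distance at least one if they differ in $\zeta_T$ or if either has $I\in S_1$. This proves (B1), and (B2) holds because all predictors lie in $[-3,3]$.

Any set containing $J$ is sufficient. So it is enough to show that if $T\not\supseteq J$, some variable increases $Q$ by $\delta$. The coordinates of $\zeta$ outside $J$ are independent of everything else, and we may assume that $T\subsetneq J$. There are three cases.

First, suppose that $f_{T\cup\{j\}}\ne f_T$ for some $j$. Then $\ee(f_{T\cup\{j\}}-f_T)^2\ge c_s>0$, since there are finitely many Boolean functions of $s$ variables. By \eqref{nearft}, the event $\{I=0\}$ contributes at least $\gamma c_s/8-O(h)$ to the gain \eqref{gain} from $\zeta_j$. This exceeds $\delta$ for large $n$.

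Second, suppose that $\ee(f-f_T)^2\ge v$ and that some $i\in[k]$ is not in $S_1$. On $\{I=i\}$, the variable $W_i$ reveals $Y$, whereas $\ee(Y|\bbx_S)$ is a function of $\zeta_T$. So the gain from $W_i$ is at least $(1-\gamma)v/(8k)\ge\delta$.

In the remaining case, $S_1=[k]$. Take $j\in J\setminus T$, and a point $x^*\in\{-1,1\}^J$ at which flipping coordinate $j$ changes $f$. For $w\in\cg$, give each $x\in\{-1,1\}^J$ with $x_T=x_T^*$ the weight $2^{-|J|}(1+h\phi(w,x))$. Add up these weights in a $2\times2$ table, with rows indexed by $x_j$ and columns by $f(x)$. Let $d_w$ be its determinant and let $r_+$ and $r_-$ be its row sums, so that $r_++r_-\le2$. If $d_w\ne0$, the conditional means of $Y$ in the two rows differ by $2|d_w|/(r_+r_-)$. The event $\{W=w,\ \zeta_T=x^*_T\}$ then contributes
\[
\frac18\cdot\frac\gamma{2|\cg|}\cdot\frac{4d_w^2}{r_+r_-(r_++r_-)}\ge\frac{\gamma d_w^2}{8|\cg|}
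\]
to the gain from $\zeta_j$.

The point $x^*$ and its flip lie in diagonally opposite cells. So for $h\le1/2$, changing the sign $\phi(w,x^*)$ changes $d_w$ by at least $4^{-s}h$. Hence $|d_w|\ge4^{-s}h/2$ with probability at least $1/2$, independently over $w\in\cg$. With probability $1-o(1)$, this holds for at least a quarter of all $w$, simultaneously for the at most $2^s$ choices of $T$. The gain is then at least $\gamma16^{-s}h^2/128=\delta$.

\section{Proof of Theorem \ref{focithm}}

If $S$ contains $l$ of the first four indices, then
\[
\ee(Y|\bbx_S)=a\Bigl(\int f^2\Bigr)^{4-l}\prod_{i\in S\cap[4]}f(X_i).
\]
Since $\int f^3>(\int f^2)^2$, it follows that $Q(S)$ is a strictly increasing function of $l$ alone. The claims about the law follow from this and the smoothness of $f$.

By \cite[Theorems 2.2 and 9.1]{ac}, each $T_n(Y,X_j|\bbx_S)$ has a positive denominator with probability tending to one, and converges to $(Q(S\cup\{j\})-Q(S))/V(S)$. So with probability tending to one, the first four steps of FOCI select the indices in $[4]$. There are finitely many sets, so it suffices to show that for each $S\supseteq[4]$ and $j\notin S$, the sum \eqref{focinum} is positive with probability tending to one.

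Let $n_1$ be the number of responses equal to one. Then $\min\{R_i,R_l\}=n-n_1+n_1Y_iY_l$. So \eqref{focinum} equals $nn_1(A_n(S\cup\{j\})-A_n(S))$, where
\[
A_n(S):=\frac1n\sum_{i=1}^nY_iY_{N_S(i)}.
\]

\begin{lmm}\label{biaslmm}
If $S\supseteq[4]$ and $|S|=d$, then for some $\kappa_d>0$,
\[
\ee A_n(S)=a^2\Bigl(\int f^3\Bigr)^4+(\kappa_d+o(1))\,n^{-2/d}.
\]
\end{lmm}

\begin{proof}
Let $F$ be the density of $\bbx_S$ on $[0,1]^d$, so that $\ee(Y|\bbx_S)=aF(\bbx_S)$. Let $X$ be the first sample point, let $X'$ be its nearest neighbor, and let $R$ be their distance. Since $\ee F(X)^2=(\int f^3)^4$, we have to estimate $a^2\ee\,\Psi(X,R)$, where
\[
\Psi(x,r):=F(x)\,\ee(F(X')-F(x)\,|\,X=x,R=r).
\]
Given $X=x$ and $R=r$, the point $X'$ has density proportional to $F$ on the part of the sphere of radius $r$ around $x$ that lies in the cube.

Since $f$ is constant near the endpoints, there is an $r_0>0$ such that $\partial_iF(x)\ne0$ implies $x_i\in[r_0,1-r_0]$. For such $i$ and $r<r_0$, the part of the sphere inside the cube is symmetric under reflection of coordinate $i$ about $x_i$. So the linear term in the Taylor expansion of $F$ averages to zero over it, and $|\Psi(x,r)|\le Cr^2$ for all $x$ and $r$. For $x$ in the interior, a second order expansion gives, as $r\to0$,
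\[
\Psi(x,r)=\frac{r^2}d\Bigl(|\nabla F(x)|^2+\frac12F(x)\Delta F(x)\Bigr)+o(r^2).
\]
Since $F$ is bounded below, $\pp(R>r|X=x)\le\exp(-c(n-1)r^d)$ uniformly in $x$. For interior $x$, the conditional law of $nR^d$ tends to an exponential law with rate proportional to $F(x)$. By dominated convergence, for some $c_d>0$,
\[
n^{2/d}\,\ee\,\Psi(X,R)\to c_d\int F^{1-2/d}\Bigl(|\nabla F|^2+\frac12F\Delta F\Bigr).
\]
The normal derivative of $F$ vanishes on the boundary. Integration by parts therefore shows that the limit equals $(c_d/d)\int F^{1-2/d}|\nabla F|^2$, which is positive.
\end{proof}

Among distinct points in $\rr^d$, each is the nearest neighbor of boundedly many others \cite[Lemma 11.4]{ac}. So replacing one observation changes $A_n(S)$ by $O(1/n)$, and the Efron--Stein inequality gives $\var(A_n(S))=O(1/n)$. By Lemma \ref{biaslmm},
\[
A_n(S\cup\{j\})-A_n(S)=(\kappa_{d+1}+o(1))\,n^{-2/(d+1)}+O_P(n^{-1/2}).
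\]
Since $d+1\ge5$, the first term dominates. This completes the proof.

\section{Proof of Corollary \ref{graphcor}}

Here $c$ and $C$ denote positive constants that depend only on $\Delta$ and $H$. Let $Y=X_u$, and let $N$ be the set of neighbors of $u$, which is sufficient. Let $f_S(y)$ be the conditional density of $Y$ given $\bbx_S$. The conditional density of any coordinate given all the others lies in $[c,C]$. Hence so does its conditional density given any subset of the others.

Suppose that $S$ omits some $l\in N$. Fix all coordinates other than $u$ and $l$. As a function of $(y,x_l)$, the difference $\log f_N-\log f_S$ is $\psi_{ul}$ plus a function of $y$ plus a function of $x_l$. Therefore
\[
c\kappa^2\le c\,\ee\int(\log f_N-\log f_S)^2\,dy\le\ee\int(f_N-f_S)(\log f_N-\log f_S)\,dy.
\]
On the right, the term $\log f_S$ contributes nothing, since $\ee(f_N|\bbx_S)=f_S$. The same holds for $\psi_u$ and for $\psi_{uj}$ with $j\in S$. The normalizing constant of $f_N$ contributes nothing, since both densities integrate to one. So the right side equals
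\[
\sum_{j\in N\setminus S}\ee\int(f_{S\cup\{j\}}-f_S)\,\psi_{uj}(y,X_j)\,dy=\sum_{j\in N\setminus S}\ee\int(G_{S\cup\{j\}}-G_S)\,\partial_y\psi_{uj}(y,X_j)\,dy.
\]
Since $dy\le C\,d\mu(y)$, the Cauchy--Schwarz inequality and \eqref{gain} bound this by $C\max_j(Q(S\cup\{j\})-Q(S))^{1/2}$. Thus the law has gap $\delta=c\kappa^4$, and $N$ is its only Markov boundary.

Changing the value of $\bbx_S$ from $\bx$ to $\bx'$ changes the logarithm of the conditional density of the other coordinates by at most $C|S|\|\bx-\bx'\|$. So the law is regular up to size $1/\delta+2$, with constants that depend only on $\Delta$, $H$ and $\kappa$. By \eqref{depth}, the $(1/4)$-depth is at most a fixed $k\le1/\delta+1$, and $\omega\lambda_k\to0$ by the assumption on $p$. Theorem \ref{upperthm} and a union bound over $u$ complete the proof.

\end{document}
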